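\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{\hspace*{\fill}\ensuremath{\Box}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newtheorem{dfn}[prp]{Definition}

\begin{document}

\title{Dirac Quantization of Poisson Forms \\
       in Multisymplectic Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine when the Poisson bracket of $(n-1)$-forms on multiphase space
can be quantized, on a compact hypersurface, in such a way that fields and
momenta act irreducibly. Let the fields be sections of a vector bundle over
a space-time of dimension $n \geq 2$. The algebra of horizontal Poisson forms
admits such a quantization if and only if there is a single real field. It is
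then realized on a non-Gaussian measure which is quasi-invariant under all
nonlinear point transformations and ergodic under translations alone. The
algebra of all Poisson forms never admits one. We also prove that, for
$n \geq 3$, no continuous irreducible representation of the commutation
relations of a scalar field, whether of Fock type or not, carries a unitary
evolution between arbitrary parametrized Cauchy surfaces.
\end{abstract}


\section{Introduction}

Covariant Hamiltonian field theory, in the form that goes back to De Donder
and Weyl, describes fields on an $n$-dimensional space-time by means of a
finite-dimensional multiphase space, on which differential forms take over
the role played by functions in mechanics. Its main unsolved problem is
quantization. With this goal in mind, Forger, Paufler and R\"omer~\cite{FPR},
continuing the work of Refs~\cite{Ka1,FR}, singled out the class of Poisson
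forms and equipped it with a bracket that satisfies the Jacobi identity.
They expected such a bracket to be the classical limit of a commutator.
Forger and Salles~\cite{FS} later gave classical support to this expectation
by relating the bracket of $(n-1)$-forms, through integration over a
hypersurface, to the Peierls bracket. The question we address is whether
there is a Hilbert space on which it actually becomes a commutator.

The precise version of this question is Dirac's problem. One asks for
self-adjoint operators $\hat f$ such that
\begin{equation} \label{eq:DIRAC}
 [\hat f,\hat g]~=~i \, \widehat{\{f,g\}}~,
\end{equation}
such that constants are represented by themselves, and such that the position
and momentum variables act irreducibly. In mechanics, Groenewold~\cite{Gr}
and van Hove~\cite{vH} showed that this cannot be done for all functions on
phase space. It can be done, by the Schr\"odinger representation, for the
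functions that are affine in the momenta. Poisson $(n-1)$-forms are the
field theoretical counterpart of just these functions, since up to closed
forms they are affine in the multimomenta~\cite{FPR2}. Hence the
Groenewold\,--\,van Hove theorem does not apply to them. The difficulty is
instead to find a substitute for Lebesgue measure. It must be quasi-invariant
under all point transformations $\phi(x) \mapsto F(x,\phi(x))$, and, for the
sake of irreducibility, ergodic under the translations
$\phi \mapsto \phi + h$ alone.

Each of these two requirements is familiar by itself. Gaussian measures are
ergodic under translations, but by Shale's theorem~\cite{Sh} no Fock
representation accommodates even the map $\phi \mapsto 2\phi$. Quantization
by means of measures that are quasi-invariant under a larger group was
advocated by Isham~\cite{Is}. Such measures were constructed by
Shavgulidze~\cite{Sv} for groups of diffeomorphisms and by Tsilevich, Vershik
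and Yor~\cite{TVY} for groups of multiplications, but they are not designed
to make the linear fields irreducible. Within the multiphase space approach,
Kanatchikov's precanonical scheme~\cite{Ka2} represents a small subalgebra of
Heisenberg type, on wave functions of a different kind. On the negative side,
the results known to us either concern Fock
representations~\cite{Sh,He,TV2,Th1} or assume an invariant
state~\cite{Th1}.

We solve Dirac's problem, in the integrated form used by van Hove, for fields
that are sections of a vector bundle of rank $N$, restricted to a compact
hypersurface. There are two natural algebras to consider: that of the
horizontal Poisson forms, which are the ones studied by Kanatchikov, and that
of all Poisson forms, which also contains the generators of diffeomorphisms.
The answer is as follows.
\begin{center}
 \begin{tabular}{l|c|c|c}
  & $n=1$ & $n \geq 2$, $N=1$ & $n \geq 2$, $N \geq 2$ \\ \hline
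  horizontal Poisson forms & quantizable & quantizable & not quantizable \\
  all Poisson forms & quantizable & not quantizable & not quantizable
 \end{tabular}
\end{center}
The first column is ordinary quantum mechanics. The positive entry in the
second column is an exact quantization, with arbitrary nonlinear dependence
on the field and without renormalization, in every dimension. The negative
entries cover all continuous representations of the commutation relations,
and they assume neither a vacuum nor a Hamiltonian.

The paper is organized as follows. In Sect.~2, we describe the algebras of
Poisson forms on a hypersurface, define their quantization and state the main
theorem. In Sect.~3, we construct the measure that proves its positive part;
for $N \geq 2$, the same construction quantizes all Poisson forms whose
Hamiltonian vector fields are triangular. In Sect.~4, we prove the negative
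part, by showing that irreducibility forces the high frequency modes to be
almost invariant under every unitarily implemented transformation. In
Sect.~5, we show that for $n \geq 3$, the momentum map of the diffeomorphism
group is already an obstruction by itself. Two facts from probability theory
are collected in an appendix.

Finally, the result of Sect.~5 bears on another question of Dirac, that of
quantization on curved surfaces~\cite{Di}. Torre and Varadarajan showed that
the evolution of a free scalar field between arbitrary parametrized Cauchy
surfaces is unitary in the usual Fock space if $n=2$~\cite{TV1}, but not if
$n \geq 3$~\cite{TV2}. Whether another representation could restore
unitarity was left open; see Ref.~\cite{To}. Thiemann~\cite{Th1} has recently
extended the obstruction for spatial diffeomorphisms to a large class of Fock
representations and has begun a search for non-Fock representations that
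avoid it. We prove that no continuous irreducible representation does.


\section{Poisson forms on a hypersurface}

Let $E$ be a real vector bundle of rank $N \geq 1$ over an $n$-dimensional
space-time~$M$. Its extended multiphase space $J^\star E$ is the bundle of
$(n-1)$-horizontal $n$-forms on $E$. It carries the tautological $n$-form
$\theta$ and the multisymplectic form $\omega = -d\theta$. If $f$ and $g$ are
Poisson $(n-1)$-forms, with $i_{X_f}\omega = df$ and $i_{X_g}\omega = dg$,
their bracket~\cite{FR,FPR} is
\begin{equation} \label{eq:PB}
 \{f,g\}~=~i_{X_g} i_{X_f} \omega \, + \,
 d \bigl( i_{X_g} f - i_{X_f} g - i_{X_g} i_{X_f} \theta \bigr)~.
\end{equation}
There are two basic families of such forms. A projectable vector field $X$
on~$E$ lifts canonically to $J^\star E$, and the universal momentum map
assigns to it the Poisson form $J(X) = i_X \theta$. A horizontal
$(n-1)$-form $\alpha$ on $E$ pulls back to a Poisson form, which we also
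denote by~$\alpha$. For $n \geq 2$, the sums $J(X) + \alpha$ exhaust, up to
closed forms, the Poisson $(n-1)$-forms whose Hamiltonian vector fields
project to~$M$~\cite{FPR2}. Those with $X$ vertical are the horizontal
Poisson forms, that is, the pull-backs of Kanatchikov's Hamiltonian
$(n-1)$-forms \cite[Sect.~5]{FPR}.

\begin{prp} \label{prp:BRACKET}
 For projectable vector fields $X$, $Y$ and horizontal $(n-1)$-forms
 $\alpha$, $\beta$ on $E$, we have
 \begin{equation} \label{eq:SEMID}
  \{J(X)+\alpha , J(Y)+\beta\}~=~- \, J([X,Y]) - L_X \beta + L_Y \alpha~.
 \end{equation}
\end{prp}
\textbf{Proof}~~The relation $\{J(X),J(Y)\} = J([Y,X])$ is proved in
\cite[Sect.~4]{FPR}. The form $d\beta$ is a section of $J^\star E$ over $E$,
and $X_\beta$ is the vertical lift of $-d\beta$. Thus $X_\beta$ annihilates
$\theta$ and all forms pulled back from $E$. Eq.~(\ref{eq:PB}) then gives
$\{\alpha,\beta\} = 0$ and
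$\{J(X),\beta\} = -i_X d\beta - d\, i_X \beta$. \qed

From now on, $\Sigma \subset M$ is a compact, connected, oriented
hypersurface without boundary. We put $D = n-1$ and write $E_\Sigma$ for the
restriction of $E$ to~$\Sigma$. If the projection of $X$ to $M$ is tangent to
$\Sigma$, integrating $J(X)+\alpha$ over $\Sigma$ produces the observable
\[
 \int_\Sigma \pi_i \bigl( X^i(x,\phi) - X^a(x) \, \partial_a \phi^i \bigr)
 \, + \int_\Sigma \phi^* \alpha
\]
of the Cauchy data $(\phi,\pi)$. It depends only on the restrictions of $X$
and $\alpha$ to $E_\Sigma$. Vector fields transverse to $\Sigma$ lead to
observables that contain the energy variable, and hence depend on a
Hamiltonian. We leave them out, which only strengthens our negative results.

Let $\mathcal{A}$ be the space of horizontal $D$-forms on $E_\Sigma$. Every
smooth section $h$ of $E_\Sigma$ defines a vertical vector field, whose flow
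at time one is the translation $\tau_h$ by $h$. Every smooth section $v$ of
$E_\Sigma^* \otimes \bigwedge^D T^*\Sigma$, or \emph{test density}, defines a
form $\alpha_v \in \mathcal{A}$ that is linear along the fibers. We write
$\langle v,h \rangle$ for the integral of $v(h)$ over $\Sigma$.

\begin{dfn} \label{dfn:ALG}
 Let $\mathfrak{g}$ be a Lie algebra of projectable vector fields on
 $E_\Sigma$ that contains the translations. The associated \textbf{algebra
 of Poisson forms} is $\mathfrak{g} \oplus \mathcal{A}$, with the bracket
 (\ref{eq:SEMID}). We denote it by $\PP$ if $\mathfrak{g}$ consists of all
 projectable vector fields and by $\PP^h$ if it consists of all vertical
 ones. If $E_\Sigma = L_1 \oplus \ldots \oplus L_N$ is a sum of line bundles,
 we denote it by $\PP^\triangle$ if $\mathfrak{g}$ consists of the vertical
 vector fields whose $i$-th component depends only on $x,q^1,\ldots,q^i$.
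\end{dfn}
For $N=1$ we have $\PP^\triangle = \PP^h$. All spaces of smooth maps will
carry the topology of uniform convergence of all derivatives on compact sets.

\begin{dfn} \label{dfn:QUANT}
 Let $G$ be the group generated by the flows of the complete vector fields
 in $\mathfrak{g}$. A \textbf{quantization} of
 $\mathfrak{g} \oplus \mathcal{A}$ consists of strongly continuous unitary
 representations $U$ of $G$ and $V$ of the additive group $\mathcal{A}$, on
 one separable Hilbert space, with the following properties.
 \begin{enumerate}
  \item[(Q1)] $U(F) \, V(\alpha) \, U(F)^{-1} = V(F_* \alpha)$.
  \item[(Q2)] If $\alpha$ is pulled back from $\Sigma$, then
              $V(\alpha) = \exp (i \int_\Sigma \alpha)$.
  \item[(Q3)] The operators $A(v) = V(\alpha_v)$ and $B(h) = U(\tau_h)$ act
              irreducibly.
 \end{enumerate}
\end{dfn}
\textbf{Remark}~~Stone's theorem provides self-adjoint operators with
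$U(\exp tX) = \exp(-it \hat J(X))$ and $V(t\alpha) = \exp(it\hat\alpha)$.
The group laws and (Q1) are then the integrated form of eq.~(\ref{eq:DIRAC})
for the bracket (\ref{eq:SEMID}). For $n=1$, the hypersurface is a point, and
square integrable half-densities on $\R^N$ provide a quantization of
$\PP = \PP^h$.
\medskip

Conditions (Q1) and (Q2) imply the Weyl relations
\begin{equation} \label{eq:WEYL}
 B(h) \, A(v)~=~e^{-i \langle v,h \rangle} \, A(v) \, B(h)~.
\end{equation}

\begin{dfn} \label{dfn:WEYL}
 A \textbf{Weyl system} is a pair of strongly continuous unitary
 representations, $A$ of the space of test densities and $B$ of the space of
 smooth sections of $E_\Sigma$, on a separable Hilbert space, that satisfy
 eq.~(\ref{eq:WEYL}). It is \textbf{factorial} if the von Neumann algebra it
 generates has trivial center. It \textbf{implements} a vector bundle
 automorphism $g$ of $E_\Sigma$, possibly covering a diffeomorphism of
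 $\Sigma$, if there is a unitary operator $U$ with
 $U B(h) U^{-1} = B(gh)$ for all $h$.
\end{dfn}
A quantization contains a factorial Weyl system, and this system implements
all vector bundle automorphisms that belong to $G$. We can now state the main
result.

\begin{thm} \label{thm:MAIN}
 Let $n \geq 2$.
 \begin{enumerate}
  \item[(a)] If $E_\Sigma$ is a sum of line bundles, then $\PP^\triangle$
             admits a quantization.
  \item[(b)] $\PP^h$ admits a quantization if and only if $N=1$.
  \item[(c)] $\PP$ admits no quantization.
 \end{enumerate}
\end{thm}
\textbf{Remark}~~The proofs of the negative statements use only a factorial
Weyl system and the existence of implementing operators. These statements
therefore remain true if one allows Schwinger terms in the group law for $U$,
or replaces (Q3) by irreducibility together with further degrees of freedom
that commute with the given fields and momenta.


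\section{Construction of the quantization}

Throughout this section, $D \geq 1$ and
$E_\Sigma = L_1 \oplus \ldots \oplus L_N$. Choose metrics on $\Sigma$ and on
the $L_i$, and let $\Delta \geq 0$ be the Laplacian on functions or on
sections of $L_i$. We write $|f|_m$ for the $C^m$ norm and
$\|f\|_m = \|(1+\Delta)^{m/2} f\|_{L^2}$ for the Sobolev norm. Put
\[
 \lambda_j~=~2^{(3/2)^j} \qquad (j \geq 0)~,
 \qquad \mbox{so that} \qquad \lambda_{j+1}~=~\lambda_j^{3/2}~,
\]
and let $\Pi_j$ be the spectral projection of $1+\Delta$ for the interval
$[1,\lambda_j^2]$. For integers $m,l \geq 0$, we have the standard
inequalities
\begin{equation} \label{eq:SOB}
 \begin{array}{c}
  \|f\|_m \leq C |f|_m~, \qquad |f|_m \leq C \|f\|_{m+D}~, \\[2mm]
  \|\Pi_j f\|_{m+l} \leq \lambda_j^l \, \|f\|_m~, \qquad
  \|(1-\Pi_j) f\|_m \leq \lambda_j^{-l} \, \|f\|_{m+l}~.
 \end{array}
\end{equation}
By Weyl's law, $\Pi_j$ has rank at most $C\lambda_j^D$, and $(1+\Delta)^{-D}$
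has finite trace.

For $1 \leq i \leq N$ and $j \geq 1$, choose the following Gaussian random
variables, all of them independent:
\begin{itemize}
 \item a function $u_j^i$ in the range of $\Pi_{j-1}$, standard Gaussian for
       the norm $j^{-1} \|\cdot\|_{2D}$;
 \item a section $w_j^i$ of $L_i$ in the range of $\Pi_j$, standard Gaussian
       for the norm $\|\cdot\|_0$.
\end{itemize}
With $\kappa_i = 2^{N-i} \cdot 40D$ and $k_i = \kappa_i + 2D$, define random
smooth sections $\phi_j$ of $E_\Sigma$ by
\begin{equation} \label{eq:SERIES}
 \phi_0~=~0~, \qquad \phi_j~=~\phi_{j-1} + \delta_j~, \qquad
 \delta_j^i~=~\lambda_j^{-k_i} \, e^{u_j^i} \, w_j^i~.
\end{equation}
We shall see that $\phi = \lim \phi_j$ exists almost surely. Let $\mu$ be its
law on the Banach space $\mathcal{C}$ of continuous sections of $E_\Sigma$.

Let $G^\triangle$ be the group of diffeomorphisms $F$ of $E_\Sigma$ that
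cover the identity, whose $i$-th component $F^i$ depends only on
$x,q^1,\ldots,q^i$, and for which the fiber derivative
$\partial_i F^i = \partial F^i / \partial q^i$ is positive. It is a closed
subgroup of the diffeomorphism group of $E_\Sigma$, hence a Polish group. It
acts continuously on $\mathcal{C}$ by composition, and it contains the group
$G$ associated with $\PP^\triangle$.

\begin{thm} \label{thm:MEAS}
 The measure $\mu$ is quasi-invariant under $G^\triangle$ and ergodic under
 the translations by smooth sections.
\end{thm}
\textbf{Remark}~~A point transformation multiplies the high frequency part of
$\phi$ by $\partial_i F^i(\phi)$. For a Gaussian field, this change of local
amplitude can be read off from a single sample. One could make the amplitude
itself a random function, but then it could be read off as well, and it would
be a non-constant observable invariant under translations. In
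eq.~(\ref{eq:SERIES}), the amplitude $e^{u_j}$ is drawn anew at each scale,
which restores ergodicity. Its logarithm has size $j$, so that a fixed change
of amplitude has the summable cost $\sum j^{-2}$. The nonlinear remainders
are handed on from each scale to the next, as in the iteration scheme of Nash
and Moser~\cite{Mo}.
\medskip

We write $x_j \preceq y_j$ if, for every $\eta > 0$, there is a constant $C$
with $x_j \leq C \lambda_j^\eta \, y_j$ for all $j$. In the following two
lemmas, constants may depend on the sample, on $F$ and on the number of
derivatives, but never on $j$.

\begin{lem} \label{lem:SIZE}
 Almost surely, for all $i$ and all $m \geq 0$,
 \begin{equation} \label{eq:SIZE}
  |e^{\pm u_j^i}|_m~\preceq~\lambda_{j-1}^m~, \qquad
  |\delta_j^i|_m~\preceq~\lambda_j^{m-\kappa_i}~.
 \end{equation}
 In particular, $\phi_j^i$ converges in $C^{\kappa_i-1}$, and
 $|F^i(\phi_j)|_m \leq C\lambda_j^m$ for every $F \in G^\triangle$.
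\end{lem}
\textbf{Proof}~~The expectation of $\|u_j^i\|_D^2$ is at most
$j^2 \, \mathrm{tr} (1+\Delta)^{-D}$, and that of $\|w_j^i\|_0^2$ is at most
$C\lambda_j^D$. By Chebyshev's inequality and the Borel\,--\,Cantelli lemma,
we have almost surely
\begin{equation} \label{eq:BC}
 \|u_j^i\|_D~\leq~C j^2~, \qquad \|w_j^i\|_0~\leq~C \lambda_j^D~.
\end{equation}
Eq.~(\ref{eq:SOB}) then gives $|u_j^i|_m \leq C j^2 \lambda_{j-1}^m$ and
$|w_j^i|_m \leq C \lambda_j^{m+2D}$. As $\log\lambda_j$ grows geometrically,
we have $e^{Cj^2} \preceq 1$, and eq.~(\ref{eq:SIZE}) follows from the chain
rule and the Leibniz rule. Summing over $j$ gives the convergence and the
bound $|\phi_j|_m \leq C\lambda_j^m$ for all $m \geq 0$. The last assertion
follows from this bound and the chain rule. \qed

\begin{lem} \label{lem:SHIFT}
 For every $F \in G^\triangle$, the law of $F(\phi)$ is absolutely continuous
 with respect to $\mu$.
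\end{lem}
\textbf{Proof}~~We construct shifts $\tilde u_j^i = u_j^i + a_j^i$ and
$\tilde w_j^i = w_j^i + b_j^i$ for which the series (\ref{eq:SERIES})
converges to $F(\phi)$. Fix $i$, and drop it from $u$, $w$, $a$, $b$, $k$ and
$\kappa$. Put
\[
 \ell_j~=~\log \partial_i F^i(\phi_{j-1})~, \qquad
 a_j~=~\Pi_{j-1} \ell_j~.
\]
Starting from $\tilde\phi_0 = 0$, define sections of $L_i$ recursively by
\begin{equation} \label{eq:REC}
 \begin{array}{c}
  r_{j-1}~=~F^i(\phi_{j-1}) - \tilde\phi_{j-1}~, \qquad
  b_j~=~\lambda_j^k \, \Pi_j \bigl( e^{-\tilde u_j} r_{j-1} \bigr)~, \\[2mm]
  \tilde\phi_j~=~\tilde\phi_{j-1} +
  \lambda_j^{-k} \, e^{\tilde u_j} \, \tilde w_j~.
 \end{array}
\end{equation}
These definitions imply
\begin{equation} \label{eq:ERR}
 r_j~=~e_j \, + \,
 e^{\tilde u_j} (1-\Pi_j) \bigl( e^{-\tilde u_j} r_{j-1} \bigr)~,
 \qquad
 e_j~=~F^i(\phi_j) - F^i(\phi_{j-1}) - e^{a_j} \delta_j^i~.
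\end{equation}
We now fix a sample for which eq.~(\ref{eq:BC}) holds and estimate the
shifts.

The function $\ell_j$ involves only the first $i$ components of $\phi_{j-1}$,
so it is bounded in $C^{\kappa-1}$, uniformly in $j$. By eq.~(\ref{eq:SOB}),
\begin{equation} \label{eq:AJ}
 \|a_j\|_{2D}~\leq~C~, \qquad
 |\ell_j - a_j|_0~\leq~C \lambda_{j-1}^{D+1-\kappa}~.
\end{equation}
In particular, $\tilde u_j$ satisfies the same bounds as $u_j$ in
eqs~(\ref{eq:SIZE}) and~(\ref{eq:BC}). Since $\kappa_{i'} \geq 2\kappa$ for
$i' < i$, Taylor's formula gives
\[
 |e_j|_0~\leq~C \Bigl( \, \sum_{i'<i} |\delta_j^{i'}|_0 + |\delta_j^i|_0^2
 + |\ell_j - a_j|_0 \, |\delta_j^i|_0 \Bigr)~\preceq~
 \lambda_j^{-\frac{5}{3}\kappa + \frac{2}{3}(D+1)}~.
\]
For the second term of $r_j$, put $B_0 = 1$ and
$B_j = 1 + \max_{l \leq j} \|b_l\|_0$. The proof of Lemma~\ref{lem:SIZE},
applied to $\tilde u_l$ and $\tilde w_l$, shows that
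$|\tilde\phi_j|_m \leq C B_j \lambda_j^m$, and hence that
$|r_j|_m \leq C B_j \lambda_j^m$, for every $m$. Using eq.~(\ref{eq:SOB}) and
the Leibniz rule, we obtain
\[
 \bigl\| e^{\tilde u_j} (1-\Pi_j) ( e^{-\tilde u_j} r_{j-1} ) \bigr\|_0~
 \preceq~\lambda_j^{-m} \, B_{j-1} \, \lambda_{j-1}^m~
 =~B_{j-1} \, \lambda_j^{-m/3}~.
\]
Take $m = 6k$. As $k = \kappa + 2D$ and $\kappa \geq 40D$, the numbers
$\frac{5}{3}\kappa - \frac{2}{3}(D+1)$ and $2k$ both exceed
$\frac{3}{2}k + 2$. Therefore,
\[
 \|r_j\|_0~\preceq~B_j \, \lambda_{j+1}^{-k} \, \lambda_j^{-2}~,
 \qquad \mbox{and so} \qquad
 \|b_{j+1}\|_0~\leq~C B_j \, \lambda_j^{-1}~.
\]
It follows that $B_{j+1} \leq (1 + C\lambda_j^{-1}) B_j$, so the sequence
$B_j$ is bounded. Consequently, $r_j \to 0$ in $L^2$, the sections
$\tilde\phi_j$ converge uniformly, and their limit is $F^i(\phi)$. Together
with eq.~(\ref{eq:AJ}), we have also shown that
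\begin{equation} \label{eq:CM}
 \sum_j \bigl( j^{-2} \|a_j\|_{2D}^2 + \|b_j\|_0^2 \bigr)~<~\infty~.
\end{equation}

Now restore the index $i$, and order the Gaussian variables as
$u_1,w_1,u_2,w_2,\ldots$, where each entry comprises $N$ components. The
shift of each variable depends only on the preceding ones, and by
eq.~(\ref{eq:CM}) the shifts are almost surely square summable in the norms
that define the Gaussian laws. By Lemma~\ref{lem:GIRS}, the law of the
shifted sequence is absolutely continuous with respect to that of the
original one. Summing the series (\ref{eq:SERIES}) for both sequences proves
the lemma. \qed

\noindent
\textbf{Proof of Theorem~\ref{thm:MEAS}}~~Quasi-invariance follows from
Lemma~\ref{lem:SHIFT}, applied to $F$ and to $F^{-1}$. The same proof, with
the series and the recursion (\ref{eq:REC}) started at level $l+1$, shows
that the law $\mu_l$ of $\phi - \phi_l$ is quasi-invariant as well. Since
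$\phi_l$ is smooth and independent of $\phi - \phi_l$, the measure $\mu$ is
an average of smooth translates of $\mu_l$. Hence $\mu$ and $\mu_l$ are
equivalent.

Let $\Phi$ be a bounded Borel function on $\mathcal{C}$ such that, for each
smooth $h$, we have $\Phi(\cdot + h) = \Phi$ almost everywhere for $\mu$. The
same then holds for $\mu_l$, and Fubini's theorem gives
$\Phi(\phi) = \Phi(\phi - \phi_l)$ almost surely, for every $l$. By
Kolmogorov's zero-one law, $\Phi$ is constant almost everywhere. \qed

\noindent
\textbf{Proof of Theorem~\ref{thm:MAIN}(a)}~~On $L^2(\mathcal{C},\mu)$, put
\[
 (U(F)\Psi)(\phi)~=~\sqrt{\frac{dF_*\mu}{d\mu}(\phi)} \; \Psi(F^{-1}(\phi))~,
 \qquad
 (V(\alpha)\Psi)(\phi)~=~e^{\,i \int_\Sigma \phi^*\alpha} \, \Psi(\phi)~.
\]
The integral is defined for continuous $\phi$ because $\alpha$ is horizontal.
These formulas define unitary representations of $G^\triangle$ and
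$\mathcal{A}$ that satisfy (Q1) and (Q2). Continuity of $V$ follows from
dominated convergence. The Radon\,--\,Nikodym derivative can be chosen to be
a Borel function of $(F,\phi)$, as a martingale limit along a generating
sequence of finite partitions. Thus $U$ is a Borel homomorphism between
Polish groups, and such a homomorphism is continuous
\cite[Thm~9.10]{Ke}.

The functions $\phi \mapsto e^{i\langle v,\phi \rangle}$ generate the Borel
$\sigma$-algebra of $\mathcal{C}$. An operator that commutes with all $A(v)$
is therefore a multiplication operator. If it also commutes with all $B(h)$,
it is a constant, by ergodicity. This proves (Q3). \qed

\noindent
\textbf{Remark}~~No Fock representation could have been used here. By Shale's
theorem~\cite{Sh}, a linear canonical transformation $S$ is implementable in
Fock space only if $S^*S - 1$ is a Hilbert\,--\,Schmidt operator on the real
one-particle space. This fails for the transformation induced by
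$\phi \mapsto 2\phi$, which has an eigenspace of infinite dimension for the
eigenvalue $2$.


\section{Obstructions to quantization}

Let $D \geq 1$, and fix a factorial Weyl system $(A,B)$ and a unit vector
$\psi$. Choose metrics on $\Sigma$ and $E_\Sigma$ and a metric connection.
They define Sobolev norms as before and identify test densities with
sections.

By the theorem of Minlos~\cite{GV}, a strongly continuous unitary
representation of a nuclear Fr\'echet space is the Fourier transform of a
projection valued measure on the dual space. Thus there is a projection
valued measure $\sP$ on the distributions $\pi$, that is, on the continuous
linear forms on smooth sections of $E_\Sigma$, such that
\begin{equation} \label{eq:SPEC}
 B(h)~=~\int e^{-i\pi(h)} \, d\sP(\pi)~, \qquad
 A(v) \, \sP(Z) \, A(v)^{-1}~=~\sP(Z+v)~.
\end{equation}
The second relation follows from eq.~(\ref{eq:WEYL}). We regard $\pi$ as a
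random distribution with law $\nu(Z) = \langle \psi, \sP(Z)\psi \rangle$.

For a finite set $\cF$ of test densities, let $\cF^\perp$ be the space of
smooth sections that they annihilate. We choose a projection onto
$\cF^\perp$ of the form
\begin{equation} \label{eq:PROJ}
 p\,h~=~h - \sum_a \langle v_a,h \rangle \, h_a~,
\end{equation}
where the $v_a$ form a basis of the span of $\cF$ and the $h_a$ are smooth
sections dual to them. Let $T_\cF(g,g')$ be the total variation distance
(the largest difference of probabilities) between the laws of the
restrictions of $\pi \circ g$ and $\pi \circ g'$ to $\cF^\perp$. It decreases
when $\cF$ is enlarged. Finally, let $\cF_m$ consist of the first $m$ terms
of a fixed dense sequence of test densities.

The following lemma is the only way in which the implementing operators will
enter. Its proof adapts a well known argument of Powers~\cite{Po}.

\begin{lem} \label{lem:TAIL}
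 If $g$ is implemented, then $T_{\cF_m}(g,1) \to 0$ as $m \to \infty$.
\end{lem}
\textbf{Proof}~~For each $m$, let $Z_m$ be any measurable set of
distributions that is defined in terms of their restrictions to
$\cF_m^\perp$. Then $\sP(Z_m)$ commutes with all $B(h)$, and with $A(v)$ for
$v \in \cF_m$. By continuity of $A$, every weak cluster point of the sequence
$\sP(Z_m)$ commutes with the whole Weyl system. It also lies in the von
Neumann algebra generated by that system, so it is a scalar. Hence
\[
 \langle \psi, \sP(Z_m)\psi \rangle - \langle \psi', \sP(Z_m)\psi' \rangle~
 \longrightarrow~0
\]
for every unit vector $\psi'$. If $U$ implements $g$ and
$\psi' = U^{-1}\psi$, the second term is the probability that $\pi \circ g$
lies in $Z_m$. Since the $Z_m$ were arbitrary, the lemma follows. \qed

Next, the uncertainty principle prevents the momenta from being too small.

\begin{lem} \label{lem:UNC}
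 If $h \neq 0$, then $\pi(h) \neq 0$ almost surely. Moreover, let $h_\lambda$
 be sections, defined for a sequence $\lambda \to \infty$, such that
 $\|h_\lambda\|_0$ is bounded below and $\|h_\lambda\|_m = O(\lambda^m)$ for
 every $m \geq 0$. Then for every $\epsilon > 0$ there is a number $t$ such
 that $\nu(|\pi(h_\lambda)| \leq \lambda^{-t}) \leq \epsilon$ for all large
 $\lambda$.
\end{lem}
\textbf{Proof}~~Put $v = h/\|h\|_0^2$. By eq.~(\ref{eq:SPEC}), translating an
event by $\sigma v$ changes its probability by at most
$2\|A(\sigma v)\psi - \psi\|$. The translates of the event
$|\pi(h)| \leq \tau$ with $\sigma = 0, 3\tau, \ldots, 3(l-1)\tau$ are
disjoint, so for every positive integer $l$ and every $\tau > 0$,
\[
 \nu \bigl( |\pi(h)| \leq \tau \bigr)~\leq~\frac{1}{l} \, + \,
 2 \sup_{|\sigma| \leq 3l\tau} \|A(\sigma v)\psi - \psi\|~.
\]
Letting first $\tau \to 0$ and then $l \to \infty$ proves the first
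assertion. For the second, take $l > 2/\epsilon$. By continuity, there are
$m$ and $c > 0$ such that $\|A(v')\psi - \psi\| \leq \epsilon/4$ whenever
$\|v'\|_m \leq c$. It then suffices to take $\tau = \lambda^{-m-1}$. \qed

The first obstruction comes from the fact that $SL(2,\R)$ is not amenable.
That non-amenable symmetries rule out invariant states in spin systems was
emphasized by Niedermaier and Seiler~\cite{NS}. Here they rule out unitary
implementation as well.

\begin{prp} \label{prp:SL2}
 Let $e_1,e_2$ be linearly independent smooth sections of $E_\Sigma$ over a
 ball $O$. Let $g$ and $g'$ be automorphisms that cover the identity and
 satisfy, over $O$,
 \[
  g e_1 = e_1 + 3e_2~, \quad g e_2 = e_2~, \qquad
  g' e_1 = e_1~, \quad g' e_2 = e_2 + 3e_1~.
 \]
 Then no factorial Weyl system implements both $g$ and $g'$.
\end{prp}
\textbf{Proof}~~Otherwise, Lemma~\ref{lem:TAIL} provides a finite set $\cF$
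such that $T_\cF(\cdot\,,1) \leq 1/10$ at $g$, $g^2$, $g'$ and $g'^2$. There
is a smooth function $f \neq 0$, supported in $O$, such that $fe_1$ and
$fe_2$ lie in $\cF^\perp$, because this imposes only finitely many linear
conditions. Put $z_a = \pi(fe_a)$. The three events
\[
 |z_1 + 3l z_2|~\leq~|z_2| \qquad (l = 0,1,2)
\]
are disjoint up to the null set where $z_2 = 0$. The probability of each is
at least $\nu(|z_1| \leq |z_2|) - 1/10$. Hence
$\nu(|z_1| \leq |z_2|) \leq 1/3 + 1/10$. Using $g'$, we get the same bound
for $\nu(|z_2| \leq |z_1|)$. This is impossible, since these two events cover
everything. \qed

The second obstruction is present even for a single field. The idea is that
invariance under local rescalings forces the high frequency part of $\pi$ to
concentrate at one random point of $\Sigma$, whose law cannot be invariant
under all diffeomorphisms.

\begin{prp} \label{prp:AUT}
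 No factorial Weyl system implements the flows of all linear projectable
 vector fields on $E_\Sigma$.
\end{prp}
\textbf{Proof}~~Suppose that all these flows, and hence their products, are
implemented. The Sobolev spaces $H^t$ are invariant under smooth
translations, so each projection $\sP(H^t)$ is central and equals $0$ or $1$.
Every distribution lies in some $H^{-t}$. On the other hand,
Lemma~\ref{lem:UNC}, applied to normalized eigensections of $1+\Delta$ with
eigenvalues $\lambda^2$, shows that $\nu(H^t) < 1$ for large $t$. We can
therefore fix an integer $t > 0$ such that $\pi$ lies almost surely in
$H^{-t}$ but not in $H^t$.

For open $O \subset \Sigma$ and $R \geq 1$, put
\[
 \rho_R(\pi,O)~=~\sup \bigl\{ \, |\pi(h)| \, : \,
 \mathrm{supp}\, h \subset O~,~\|h\|_{-t} \leq 1~,~\|h\|_t \leq R \, \bigr\}
\]
and $m_R(\pi,O) = \rho_R(\pi,O) / \rho_R(\pi,\Sigma) \in [0,1]$. Almost
surely, $\rho_R(\pi,\Sigma)$ is finite and tends to infinity with $R$. Adding
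a smooth section to $\pi$ changes $\rho_R$ by an amount that is bounded in
$R$. Since $\pi - \pi \circ p$ is smooth, by eq.~(\ref{eq:PROJ}), we conclude
that $m_R(\pi,O) - m_R(\pi \circ p,O) \to 0$ almost surely. The same holds
with $\pi \circ g$ in place of $\pi$. But $\pi \circ p$ depends only on the
restriction of $\pi$ to $\cF^\perp$. By Lemma~\ref{lem:TAIL}, the laws of the
families $m_R(\pi,\cdot)$ and $m_R(\pi \circ g,\cdot)$, indexed by finitely
many open sets, thus have the same weak limit along any sequence
$R \to \infty$ for which one of them converges.

Cover $\Sigma$ by coordinate balls $O_1,\ldots,O_l$, each with closure in a
larger coordinate ball. For each $i$, choose $l+1$ implemented automorphisms
whose base maps carry $\bar O_i$ to pairwise disjoint sets. They are obtained
by lifting contractions and translations with the connection. For each pair
$O,O'$ of these images of $O_i$, choose a positive function equal to $2$ on
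$O$ and to $1$ on $O'$; multiplication by it is implemented too. Altogether,
this involves finitely many automorphisms $g$ and finitely many open sets.
Along a suitable sequence $R \to \infty$, all the variables $m_R(\pi,O)$ and
$m_R(\pi \circ g,O)$ converge jointly in law, to limits $m(O)$ and $m^g(O)$.
For each $g$, the families $m$ and $m^g$ have the same law.

Automorphisms and multiplications by smooth functions are bounded on
$H^{\pm t}$. Using a partition of unity for the first relation below, we
obtain, with $C$ independent of $R$, inequalities that pass to the limit:
\begin{equation} \label{eq:COMP}
 \sum_i m(O_i)~\geq~C^{-1}~, \qquad
 C^{-1} \, m(gO)~\leq~m^g(O)~\leq~C \, m(gO)~.
\end{equation}
By the first relation, there is an $i$ such that $m(O_i) > 0$ with
probability at least $1/l$. By the second, $m(O) > 0$ with this same
probability for each of the $l+1$ chosen images $O$ of $O_i$.

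Finally, let $O,O'$ be two of these images and $g$ the corresponding
multiplication. Then $\rho_R(\pi \circ g,O) = 2\rho_R(\pi,O)$ and
$\rho_R(\pi \circ g,O') = \rho_R(\pi,O')$, so in the limit,
\[
 m^g(O) \, m(O')~=~2 \, m(O) \, m^g(O')~.
\]
By eq.~(\ref{eq:COMP}), the event $m(O)\,m(O') > 0$ coincides with the event
$m^g(O)\,m^g(O') > 0$. On this event, the law of $\log (m(O)/m(O'))$ is
therefore a finite measure on $\R$ that is invariant under translation by
$\log 2$. It must vanish. We have thus found $l+1$ events of probability at
least $1/l$ that are disjoint up to null sets, which is absurd. \qed

\noindent
\textbf{Proof of Theorem~\ref{thm:MAIN}(b),(c)}~~For $N=1$, statement (b)
follows from (a). For $N \geq 2$, choose a local frame and a function $f$
supported in its domain and equal to $3$ on a ball. The flows at time one of
$f q^1 \partial/\partial q^2$ and $f q^2 \partial/\partial q^1$ belong to the
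group associated with $\PP^h$, and Proposition~\ref{prp:SL2} applies to them.
Statement (c) follows from Proposition~\ref{prp:AUT}. \qed

\noindent
\textbf{Remark}~~Part (a) is optimal in the sense that no further linear
vertical vector field can be added to $\PP^\triangle$. Indeed, suppose that
such a field has a component $a(x)\, q^j \partial/\partial q^i$ with $j > i$
and with $a \neq 0$ on a ball. Brackets with constant diagonal fields isolate
this component, and brackets with $f q^i \partial/\partial q^i$ multiply it
by an arbitrary function $f$. As the fields $f q^i \partial/\partial q^j$ are
triangular, Proposition~\ref{prp:SL2} applies to the enlarged algebra.


\section{The momentum map of the diffeomorphism group}

Proposition~\ref{prp:AUT} combines diffeomorphisms with rescalings of the
field. Now let $E_\Sigma$ be a direct sum of tensor bundles, so that the
group $\mathrm{Diff}_0(\Sigma)$ of diffeomorphisms isotopic to the identity
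acts on it naturally. This action is generated by the Poisson forms $J(X)$,
with $X$ the natural lift of a vector field on $\Sigma$. We show that these
forms cannot be quantized even by themselves.

\begin{thm} \label{thm:DIFF}
 Suppose that $n \geq 3$ and one summand of $E_\Sigma$ is the trivial line
 bundle, or that $n \geq 4$ and one summand is a symmetric power
 $S^r T^*\Sigma$. Then no factorial Weyl system implements all elements of
 $\mathrm{Diff}_0(\Sigma)$.
\end{thm}
\textbf{Remark}~~The theorem covers scalar fields and, for $n \geq 4$, the
unconstrained canonical variables of gauge theories on a trivial bundle
($r=1$) and of general relativity ($r=2$). No continuity or group law is
required of the implementing operators.
\medskip

Assume, to the contrary, that $\mathrm{Diff}_0(\Sigma)$ is implemented. We
keep the notation of Sect.~4 and begin with two lemmas.

\begin{lem} \label{lem:BAIRE}
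 For every $\epsilon > 0$, there is a finite set $\cF$ such that
 $T_\cF(g,1) \leq \epsilon$ for all $g$ in a neighborhood of the identity in
 $\mathrm{Diff}_0(\Sigma)$.
\end{lem}
\textbf{Proof}~~The distance $T_\cF(g,1)$ is a supremum of differences of
expectations of bounded continuous functions of finitely many variables
$\pi(gh)$ and $\pi(h)$. It is therefore lower semicontinuous in $g$. By
Lemma~\ref{lem:TAIL}, the closed sets
$\{ g : T_{\cF_m}(g,1) \leq \epsilon/2 \}$ cover the Polish group
$\mathrm{Diff}_0(\Sigma)$. By Baire's theorem, one of them contains a set
$\mathcal{N} g_0$, where $\mathcal{N}$ is a neighborhood of the identity. For
$g \in \mathcal{N}$, we get
$T_{g_0 \cF_m}(g,1) = T_{\cF_m}(gg_0,g_0) \leq \epsilon$. \qed

Identify a ball in $\Sigma$ with $\R^D$, with coordinates $x,y \in \R$ and
$z \in \R^{D-2}$. Fix a smooth function $\chi(z) \neq 0$ of compact support,
with $\chi = 1$ if $D=2$. To a compactly supported smooth function $f(x,y)$,
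associate the section $h_f = f \chi \, (dz^1)^r$, where $r=0$ in the scalar
case, and put $\xi(f) = \pi(h_f)$. A compactly supported isotopy of the
$(x,y)$-plane extends to $\Sigma$ by means of a cutoff in $z$. The resulting
diffeomorphism $g$ preserves $z$ and maps $h_f$ to $h_{gf}$, where
$gf = f \circ g^{-1}$.

Call $f$ a \emph{wave} if $f = a(x,y) \cos \lambda y$, where the amplitude
$a \neq 0$ is smooth, compactly supported and independent of $\lambda$. We
let $\lambda$ tend to infinity through $2\pi\mathbb{N}$. The \emph{ratios} of
a finite family $(f_j)$ are the numbers $|\xi(f_j)| / |\xi(f_{j'})|$,
regarded as a random point in a power of the compact space $[0,\infty]$.

\begin{lem} \label{lem:RATIO}
 Let $(f_j)$ be a finite family of waves, and let $g$ be a diffeomorphism as
 above which is either independent of $\lambda$ or tends to the identity as
 $\lambda \to \infty$. Let $Z$ be a closed set contained in an open set $Z'$.
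 Then the probability that the ratios of one of the families $(f_j)$ and
 $(gf_j)$ lie in $Z$ is at most the probability that the ratios of the other
 lie in $Z'$, plus $o(1)$.
\end{lem}
\textbf{Proof}~~Let $\epsilon > 0$. Lemma~\ref{lem:TAIL} or
Lemma~\ref{lem:BAIRE} provides a set $\cF$ such that, for large $\lambda$,
the laws of the families $\pi(p\,h_{f_j})$ and $\pi(g\,p\,h_{f_j})$ are at
distance at most~$\epsilon$. The pairing of a wave with a fixed test density
is $O(\lambda^{-t})$ for every $t$. By eq.~(\ref{eq:PROJ}), the two families
therefore differ from $\xi(f_j)$ and $\xi(gf_j)$, respectively, by terms that
are almost surely $O(\lambda^{-t})$ for every $t$. By Lemma~\ref{lem:UNC},
the relative errors tend to zero in probability. Since $\epsilon$ is
arbitrary, the expectations of a continuous function of the ratios, computed
for $(f_j)$ and for $(gf_j)$, differ by $o(1)$. Apply this to a function with
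values in $[0,1]$ that equals $1$ on $Z$ and $0$ outside $Z'$. \qed

\noindent
\textbf{Proof of Theorem~\ref{thm:DIFF}}~~We shall write a sum of many copies
of one wave as a combination of a few copies of it, and then compare the
sizes of the two sides.

Choose smooth functions $\beta$ and $\gamma$ with values in $[0,1]$ and with
compact supports in $(-2,2)$ and $(-1,1)$, respectively, such that
$\beta = 1$ on $[-1,1]$ and $\sum_{l \in \mathbb{Z}} \gamma(y-l)^2 = 1$. Put
\[
 u(x,y)~=~\beta(x)^2 \, \gamma(y)^2 \cos \lambda y~, \qquad
 w(x,y)~=~\sum_{l=-1}^{1} u(x,y-l)~.
\]
Then $w = \cos \lambda y$ on the square $Q = [-1,1]^2$. Divide $[-1,1]$ into
$K$ equal intervals, where $K$ will be fixed below. Let $\beta_i$ and $u_i$
be obtained from $\beta$ and $u$ by the increasing affine change of the
variable $x$ that maps $[-2,2]$ onto the $i$-th interval. We also need $17$
reference waves $r_a(x,y) = u(x-5a,y)$, $1 \leq a \leq 17$, and we put
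\[
 s~=~\max_a \, |\xi(r_a)|~.
\]
By Lemma~\ref{lem:UNC}, $s > 0$ almost surely. The waves $u(x,y-l)$, $u_i$
and $r_a$ will be called copies of $u$. Copies that are supported in disjoint
rectangles can be permuted at will by diffeomorphisms independent of
$\lambda$: contract the rectangles, move them past one another in the plane,
and expand them again.

For $\sigma \in \{0,1\}^K$, put
\[
 \vartheta(x,y)~=~2 \arcsin \Bigl( \, \frac{1}{2} \, \gamma(y)
 \sum_i \sigma_i \beta_i(x) \Bigr)~, \qquad
 g_\pm^{-1}(x,y)~=~\bigl( x \, , \, y \pm \vartheta(x,y)/\lambda \bigr)~.
\]
For large $\lambda$, the $g_\pm$ are diffeomorphisms supported in $Q$. They
fix the $r_a$, and their extensions to $\Sigma$ tend to the identity. On $Q$,
we have $g_\pm w = \cos(\lambda y \pm \vartheta)$. Since
$2 - 2\cos\vartheta = \gamma^2 \sum_i \sigma_i \beta_i^2$, we arrive at the
exact identity
\begin{equation} \label{eq:IDENT}
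 \sum_{i=1}^K \sigma_i u_i~=~2w - g_+ w - g_- w~.
\end{equation}

We first estimate the right hand side. Consider one of the three summands
$u'$ of $w$, together with the $17$ reference waves. The $18$ events that a
given member of this family has strictly the largest value of $|\xi|$ are
disjoint. By Lemma~\ref{lem:RATIO}, applied to transpositions, each has
probability at least $\nu(|\xi(u')| \geq 2s) - o(1)$. Hence
$\nu(|\xi(u')| \geq 2s) \leq 1/18 + o(1)$, and therefore
$\nu(|\xi(w)| \geq 6s) \leq 1/6 + o(1)$. Applying Lemma~\ref{lem:RATIO} to
$g_\pm$ and the family $(w,r_1,\ldots,r_{17})$ gives
$\nu(|\xi(g_\pm w)| \geq 7s) \leq 1/6 + o(1)$. By eq.~(\ref{eq:IDENT}), we
conclude that for every $\sigma$,
\begin{equation} \label{eq:UPPER}
 \nu \Bigl( \, \Bigl| \sum_i \sigma_i \, \xi(u_i) \Bigr| \leq 26 s \Bigr)~
 \geq~\frac{1}{2} - o(1)~.
\end{equation}

To estimate the left hand side, consider the family of all $K+17$ waves $u_i$
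and $r_a$, and let $L$ be a positive integer. For a member $f$ of the family,
let $Z'_f$ be the event that fewer than $L+17$ members $f'$ satisfy
$|\xi(f')| \geq |\xi(f)|$. Let $Z_f \subset Z'_f$ be the event that fewer
than $L+17$ members satisfy $|\xi(f')| > |\xi(f)|/2$. In terms of the ratios,
$Z_f$ is closed and $Z'_f$ is open. Fewer than $L+17$ of the events $Z'_f$
can occur together, as one sees by considering the one among them with the
smallest $|\xi(f)|$. Lemma~\ref{lem:RATIO} gives
$\nu(Z_{r_a}) \leq \nu(Z'_f) + o(1)$ for every $f$, and averaging over $f$
yields
\[
 \nu(Z_{r_a})~\leq~\frac{L+17}{K+17} + o(1)~.
\]
If none of the events $Z_{r_a}$ occurs, then at least $L$ of the numbers
$|\xi(u_i)|$ exceed $s/2$. The interval $[-26s,26s]$ is covered by $105$
half-open intervals of length $s/2$. In this case, Lemma~\ref{lem:LO} shows
that the inequality $|\sum_i \sigma_i \xi(u_i)| \leq 26s$ holds for a
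fraction at most $105/\sqrt{L}$ of all $\sigma$.

Averaging eq.~(\ref{eq:UPPER}) over $\sigma$ and letting
$\lambda \to \infty$, we obtain
\[
 \frac{1}{2}~\leq~17 \; \frac{L+17}{K+17} \, + \, \frac{105}{\sqrt{L}}~.
\]
This is false for $L = 10^6$ and $K = 10^8$, and the theorem is proved. \qed

\noindent
\textbf{Remark}~~In Dirac's formulation of dynamics on curved
surfaces~\cite{Di}, a unitary operator is to be associated with the evolution
between any two embeddings of $\Sigma$ as a Cauchy surface. For embeddings
that differ by a reparametrization $g$, this evolution is the action of $g$
on Cauchy data, whatever the field equation; it is the case of pure spatial
diffeomorphisms in Ref.~\cite{TV2}. Theorem~\ref{thm:DIFF} thus shows that
for a scalar field and $n \geq 3$, the requirement cannot be met in any
factorial Weyl system. The bound on $n$ is sharp~\cite{TV1}. Moreover, the
known ways around the obstruction each give up one of our hypotheses.
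Varadarajan~\cite{Va} lets the Fock space depend on the embedding, the
representations of loop quantum gravity are discontinuous, and
Thiemann~\cite{Th1,Th2} passes to fields that are half-densities.
\medskip

To conclude, we should be clear about the limits of these results. The
quantization of Sect.~3 is kinematical. It represents Poisson forms by
self-adjoint operators that obey Dirac's rule in its integrated form, but we
have constructed neither a common invariant domain for all of them nor a
Hamiltonian. We have treated forms of degree $n-1$, compact hypersurfaces and
linear fields; for general fiber bundles, condition (Q3) would first have to
be reformulated. Finally, Theorem~\ref{thm:DIFF} uses tangential deformations
of $\Sigma$ and does not decide what happens if only one parametrization is
admitted for each Cauchy surface.


\begin{appendix}

\section{Two facts from probability theory}

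The first is a discrete version of Girsanov's theorem, which extends the
sufficiency part of the criteria of Cameron\,--\,Martin and Kakutani to
random shifts. It is well known \cite[Ch.~VII, \S 6]{Shi}, and we include the
short proof.

\begin{lem} \label{lem:GIRS}
 Let $\zeta_1,\zeta_2,\ldots$ be independent standard Gaussian vectors in
 finite-dimensional Euclidean spaces. Let $c_j$ be a Borel function of
 $\zeta_1,\ldots,\zeta_{j-1}$, with values in the same space as $\zeta_j$,
 and suppose that $\sum |c_j|^2 < \infty$ almost surely. Then the law of the
 sequence $(\zeta_j + c_j)$ is absolutely continuous with respect to the law
 of $(\zeta_j)$.
\end{lem}
\textbf{Proof}~~Put $c_j^R = c_j$ if $\sum_{l \leq j} |c_l|^2 \leq R$ and
$c_j^R = 0$ otherwise. Then
\[
 M_j~=~\exp \Bigl( - \sum_{l \leq j} \bigl( \, c_l^R \cdot \zeta_l +
 {\textstyle \frac{1}{2}} |c_l^R|^2 \bigr) \Bigr)
\]
is a martingale with second moment at most $e^R$. Its limit $M$ has
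expectation one. It is almost surely positive, because
$\sum_l c_l^R \cdot \zeta_l$ is a martingale bounded in $L^2$. Under the
equivalent probability measure with density $M$, the conditional law of
$\zeta_j$ given its predecessors is Gaussian with mean $-c_j^R$ and unit
covariance. Under this measure, $(\zeta_j + c_j^R)$ is therefore a sequence
of independent standard Gaussian vectors. Hence it almost surely avoids any
given null set of the law of $(\zeta_j)$. Finally, almost surely $c^R = c$
for all large integers $R$. \qed

The second is the Littlewood\,--\,Offord inequality, in the form given to it
by Erd\H{o}s~\cite{Er}.

\begin{lem} \label{lem:LO}
 Let $x_1,\ldots,x_K$ be real numbers, at least $L$ of which have modulus at
 least $c > 0$. Then the fraction of all $\sigma \in \{0,1\}^K$ for which
 $\sum_i \sigma_i x_i$ lies in a given half-open interval of length $c$ is at
 most $2^{-L} \binom{L}{\lfloor L/2 \rfloor} \leq 1/\sqrt{L}$.
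\end{lem}

\end{appendix}


\end{document}
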